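\documentclass[10pt,final]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}
\usepackage{cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Rational-Function Bound\\ on the Minimum Distance of Cyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bound of Zeh, Wachter-Zeh and Bezzateev on the minimum distance of $q$-ary cyclic codes is proved in full generality by one use of the Chinese Remainder Theorem and one degree count. The earlier proofs depend either on a lemma about co-prime denominators or on cyclic product codes and the BCH bound. None of these is needed. The argument also gives a weaker condition on the code length. Furthermore, it leads to a quadratic-time decoder up to the bound that needs neither a root search nor an error-evaluation formula.
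\end{abstract}

\section{Introduction} \label{sec_intro}
\IEEEPARstart{A}{ pattern} of zeros in the defining set of a cyclic code often forces a large minimum distance. The Bose--Chaudhuri--Hocquenghem (BCH) bound~\cite{Hocquenghem,Bose} needs one unbroken run of zeros. Hartmann and Tzeng~\cite{HT}, Roos~\cite{Roos}, van Lint and Wilson~\cite{vLW} and Boston~\cite{Boston} obtained bounds from patterns with gaps.

Zeh, Wachter-Zeh and Bezzateev~\cite{ZWB} close the gaps by multiplying the spectrum of a codeword, term by term, with the periodic coefficient sequence of a rational function $h(x)/f(x)$. Their main theorem~\cite[Theorem~2]{ZWB} turns a run of zeros of this product into a bound on the distance. Zeh and Bezzateev~\cite{ZB} later took the multiplying sequence from a second cyclic code. Together with Wachter-Zeh and Gadouleau~\cite{ZWGB}, they derived that version from cyclic product codes.

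This note gives a simpler proof of the main theorem of~\cite{ZWB}. The original proof ends with a short degree count, in the manner of Goppa~\cite{Goppa}, and we keep this count. Most of its work lies before that point, in an analysis of the denominators which ensures that a sum of fractions does not cancel to zero. We drop this analysis. The coefficients of the sum are products of two nonzero sequences with co-prime periods, so one of them is nonzero by the Chinese Remainder Theorem.

This elementary fact about periods is not new. The same re-indexing underlies cyclic product codes~\cite{BW}, and termwise products are a classical subject in the theory of shift-register sequences~\cite{ZM}. The closest step that we know of is in Zeh and Ulmschneider~\cite[proof of Theorem~1]{ZU}, who count the roots of a codeword to show that a series without a multiplying sequence is nonzero. Our contribution is to use such an argument in place of the whole study of the denominators.

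Section~\ref{sec_prelim} fixes the notation and reviews the known proofs. The new proof is in Section~\ref{sec_proof}. Two consequences follow, on which the proof does not depend: Section~\ref{sec_boston} relaxes the condition on the length, and Section~\ref{sec_decoding} treats decoding. We conclude in Section~\ref{sec_conclusion}.

\section{Preliminaries} \label{sec_prelim}
\subsection{Q-Ary Cyclic Codes and Rational Functions}
Let $\C$ be a nonzero cyclic code over $\F_q$ of length $n$ and minimum distance $d$, where $\gcd(n,q)=1$. Let $\F$ be a finite extension of $\F_q$ that contains an element $\alpha$ of order $n$. A \emph{word} is a polynomial $c(x)=\sum_{i=0}^{n-1}c_ix^i\in\F[x]$, and its \emph{weight} is the number of its nonzero coefficients. The defining set $D_\C$ consists of the exponents $j$ modulo $n$ such that every codeword vanishes at $\alpha^j$.

Fix nonzero polynomials $h(x),f(x)\in\F[x]$ with $f(0)\neq0$ and
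\begin{equation*}
 v=\deg h(x)<u=\deg f(x).
\end{equation*}
Write
\begin{equation}\label{eq_a}
 \frac{h(x)}{f(x)}=\sum_{j=0}^{\infty}a_jx^j ,
\end{equation}
and let $p$ be a period of this series, i.e., $a_{j+p}=a_j$ for all $j\geq0$. Finally, fix integers $b$ and $\mu\geq1$.

\begin{definition}[Series of a Word]
The series of a word $c(x)$ is
\begin{equation}\label{eq_S}
 S_c(x)=\sum_{j=0}^{\infty}a_j\,c(\alpha^{b+j})\,x^j .
\end{equation}
\end{definition}

The hypothesis of the bound is that every codeword satisfies
\begin{equation}\label{eq_hyp}
 S_c(x)\equiv0 \bmod x^{\mu-1}.
\end{equation}
In terms of the defining set, $b+j\in D_\C$ whenever $0\leq j\leq\mu-2$ and $a_j\neq0$.

\subsection{Known Proofs of the Bound}\label{subsec_known}
The proof in~\cite{ZWB} assumes that $h(x)$ and $f(x)$ are co-prime and that $\gcd(n,p)=1$. Written out, it has four steps.
\begin{enumerate}
\item Since $h(x)$ and $f(x)$ are co-prime, $f(x)$ divides $1-x^p$.
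\item Hence the polynomials $f(\alpha^ix)$, $0\leq i<n$, are pairwise co-prime. This is shown by examining a common root in a splitting field~\cite[Lemma~2]{ZWB}.
\item The series $S_c(x)$ is written as a single fraction, whose numerator has to be nonzero. This point is implicit in~\cite{ZWB}. It follows by reducing the numerator modulo one $f(\alpha^ix)$ and using Step~2 and, once more, the co-primality of $h(x)$ and $f(x)$.
\item The degree of the numerator is compared with $\mu-1$.
\end{enumerate}
The proof of~\cite[Theorem~2]{ZB} follows the same plan, with its own co-primality lemma.

The proof of~\cite[Theorem~4]{ZWGB} is brief, but it calls on four other results: a product of cyclic codes of co-prime lengths is cyclic~\cite{BW}, its defining set is known~\cite{LW}, its distance is the product of the two distances, and it obeys the BCH bound. The last of these is itself the case $u=1$ of the theorem to be proved.

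Moreover, both~\cite{ZB} and~\cite{ZWGB} take $(a_j)$ to be a linear combination of geometric sequences. They therefore cover only square-free denominators, whereas~\cite{ZWB} also allows and uses denominators with repeated roots.

\section{Proof of the Bound} \label{sec_proof}
\begin{theorem}[Minimum Distance]\label{thm_main}
Let $\gcd(n,p)=1$. Every nonzero word that satisfies~\eqref{eq_hyp} has weight at least
\begin{equation*}
 d_f=\left\lceil\frac{\mu-1-v}{u}+1\right\rceil .
\end{equation*}
In particular, if~\eqref{eq_hyp} holds for all codewords of $\C$, then $d\geq d_f$.
\end{theorem}
\begin{IEEEproof}
Let $c(x)$ be such a word. Some $a_\ell$ is nonzero because $h(x)\neq0$, and some $c(\alpha^{b+k})$ is nonzero because $c(x)$ has fewer than $n$ roots. By the Chinese Remainder Theorem, there is a $j\geq0$ with $j\equiv\ell \bmod p$ and $j\equiv k\bmod n$. Then $a_jc(\alpha^{b+j})=a_\ell\, c(\alpha^{b+k})\neq0$, so $S_c(x)\neq0$.

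Let $\W=\{i:c_i\neq0\}$ and $w=|\W|$. Inserting $c(\alpha^{b+j})=\sum_{i\in\W}c_i\alpha^{ib}\alpha^{ij}$ into~\eqref{eq_S} and using~\eqref{eq_a} gives
\begin{equation}\label{eq_sum}
 S_c(x)=\sum_{i\in\W}c_i\alpha^{ib}\,\frac{h(\alpha^ix)}{f(\alpha^ix)} .
\end{equation}
Thus $S_c(x)\prod_{i\in\W}f(\alpha^ix)$ is a polynomial of degree at most $(w-1)u+v$. It is nonzero, being a product of nonzero power series, and it is divisible by $x^{\mu-1}$. Hence $\mu-1\leq(w-1)u+v$, which is $w\geq d_f$.
\end{IEEEproof}

The first paragraph of this proof replaces Steps~1--3 of Section~\ref{subsec_known}, and the second is the count from~\cite{ZWB}. The roots and the common factors of the polynomials $h(\alpha^ix)$ and $f(\alpha^ix)$ play no role.

Theorem~\ref{thm_main} contains~\cite[Theorem~2]{ZWB}. The hypothesis there is stated for~\eqref{eq_sum} written over a common denominator, which is the same power series. The further assumptions made there, that $h(x)$ and $f(x)$ are co-prime and lie in $\F_q[x]$, are not needed. The variant with exponents $b+jz$, where $\gcd(n,z)=1$, follows on replacing $\alpha$ by $\alpha^z$ and $b$ by $bz^{-1}\bmod n$. The bound $\lceil\mu/u\rceil$ of~\cite{ZB} is also included: if $(a_j)$ is the spectrum of a word of weight $u$, then~\eqref{eq_a} holds with a denominator of degree $u$ and with $v\leq u-1$.

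\begin{example}[Denominator with a Repeated Root]
We take a case from~\cite[Table~III]{ZWB}. Let $\C$ be binary with $\{-5,-3,3,5\}\subseteq D_\C$, and let $h(x)=x^2$ and $f(x)=(1+x)^3$. Then $p=4$ and $(a_0\ a_1\ a_2\ a_3)=(0\ 0\ 1\ 1)$. For $b=-9$ and $z=2$, the nonzero $a_j$ with $j\leq9$ fall on the exponents $-5,-3,3,5$. Hence $\mu-1=10$ and $d\geq\lceil 8/3+1\rceil=4$. This sequence is not a combination of geometric sequences, since a field of characteristic two has no element of even order.
\end{example}

\section{Other Lengths and a Bound of Boston}\label{sec_boston}
The assumption $\gcd(n,p)=1$ served only to solve two congruences, so it can be weakened.

\begin{theorem}[Condition on the Length]\label{thm_length}
Theorem~\ref{thm_main} remains true if, instead of $\gcd(n,p)=1$, every residue class modulo $\gcd(n,p)$ contains an index $\ell$ with $a_\ell\neq0$.
\end{theorem}
\begin{IEEEproof}
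Choose $k$ first, and then choose $\ell\equiv k\bmod\gcd(n,p)$ with $a_\ell\neq0$. The two congruences for $j$ are then solvable, and the rest of the proof is unchanged.
\end{IEEEproof}

For words over $\F$, this condition is also necessary. The word
\begin{equation}\label{eq_delta}
 c(x)=\frac{x^n-1}{x-\alpha^{b+k}}
\end{equation}
vanishes at $\alpha^{b+j}$ unless $j\equiv k\bmod n$. If $(a_j)$ is zero on the class of $k$ modulo $\gcd(n,p)$, this word satisfies~\eqref{eq_hyp} for every $\mu$.

\begin{example}[Boston's Sixth Bound]
Boston~\cite{Boston} showed that $d\geq6$ if $4\nmid n$ and $\{0,1,2,4,5,6,8\}\subseteq D_\C$. This is recovered in~\cite{ZWB} for odd $n$ only. Let $n\equiv2\bmod4$. Then $q$ is odd, and we may assume that $\F$ contains an element $\beta$ of order four. Take
\begin{equation*}
 \frac{h(x)}{f(x)}=\frac{(1-\beta)x}{(1-x)(1-\beta x)},\qquad a_j=1-\beta^j .
\end{equation*}
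Here $a_j=0$ exactly when $4\mid j$, so~\eqref{eq_hyp} holds with $b=-1$ and $\mu-1=10$. Since $\gcd(n,4)=2$ and $a_1a_2\neq0$, Theorem~\ref{thm_length} gives $d\geq\lceil9/2+1\rceil=6$.
\end{example}

\section{Decoding up to the Bound}\label{sec_decoding}
The co-primality lemma has a second use in~\cite{ZWB}, where it supports the search for the error positions and the evaluation of the errors. It can be avoided there too. We keep the key equation of~\cite{ZWB} and then extend the syndrome sequence, as in Blahut's transform decoding~\cite{Blahut}.

Assume that $\gcd(n,p)=1$, that~\eqref{eq_hyp} holds on $\C$, and that $\tau=\lfloor(d_f-1)/2\rfloor\geq1$.

\begin{lemma}[Nonzero Coefficients]\label{lem_index}
For every $k$ there is an index $j_k<un$ with $j_k\equiv k\bmod n$ and $a_{j_k}\neq0$.
\end{lemma}
\begin{IEEEproof}
Otherwise the word~\eqref{eq_delta} satisfies~\eqref{eq_hyp} with $\mu-1=un$. As $v<u$, Theorem~\ref{thm_main} would give it a weight greater than $n$.
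\end{IEEEproof}

We use the standard properties of the Extended Euclidean Algorithm (EEA)~\cite{Sugiyama},~\cite[Ch.~12]{MS}. On input $R_{-1}=x^M$ and $R_0$ with $\deg R_0<M$, it computes in $\mathcal O(M^2)$ operations remainders $R_m$ of decreasing degree, ending with zero, and nonzero polynomials $U_m$ such that, for $m\geq0$,
\begin{equation*}
 U_mR_0\equiv R_m \bmod x^M,\qquad \deg U_m=M-\deg R_{m-1}.
\end{equation*}

Put $M=(2\tau-1)u+v+1$. A received word $r(x)$ is decoded as follows.
\begin{enumerate}
\item Compute $R_0=S_r(x)\bmod x^M$.
\item Run the EEA up to the first $m\geq0$ with $\deg R_m\leq(\tau-1)u+v$.
\item Compute the coefficients $\sigma_j$, $j<un$, of the power series $R_m/U_m$.
\item Interpolate the word $\hat e(x)$ with $\hat e(\alpha^{b+k})=\sigma_{j_k}/a_{j_k}$ for $0\leq k<n$, and return $r(x)-\hat e(x)$.
\end{enumerate}

\begin{theorem}[Correctness of the Decoder]
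Let $r(x)=c(x)+e(x)$, where $c(x)\in\C$ and $e(x)$ has weight at most $\tau$. Then the decoder returns $c(x)$ after $\mathcal O((un)^2)$ operations in $\F$.
\end{theorem}
\begin{IEEEproof}
From $2\tau\leq d_f-1<(\mu-1-v)/u+1$ we get $M\leq\mu-1$, so $R_0\equiv S_e\bmod x^M$. The stopping rule gives $\deg U_m\leq\tau u$. Let $\Lambda(x)$ be the product of the $f(\alpha^ix)$ over the error positions $i$. Then $\deg\Lambda\leq\tau u$, and by~\eqref{eq_sum}, $\Lambda S_e$ is a polynomial of degree at most $(\tau-1)u+v$. Hence $\Lambda\cdot(U_mS_e-R_m)$ is a polynomial of degree less than $M$. It is divisible by $x^M$ and is therefore zero. Thus $R_m/U_m=S_e$, so $\sigma_j=a_je(\alpha^{b+j})$ and $\hat e(x)=e(x)$.

Since $2\tau<d_f\leq n$, we have $M\leq un$. The first $un$ coefficients of $h/f$ and of $R_m/U_m$ come from recurrences of order at most $\tau u$, after any common power of $x$ is cancelled. These and the EEA cost $\mathcal O((un)^2)$ operations. Evaluating $r(x)$ and interpolating $\hat e(x)$ cost $\mathcal O(n^2)$.
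\end{IEEEproof}

The radius and the order of complexity are those of~\cite[Theorem~4]{ZWB}, but no root of $f(x)$ is computed.

\section{Conclusion} \label{sec_conclusion}
The bound of Zeh, Wachter-Zeh and Bezzateev follows from two facts about the series of a nonzero word. The series is nonzero because the two periods are co-prime, and it cannot vanish to high order because it is a short sum of fractions. This proves the bound for all denominators without an auxiliary lemma. The same two facts give a weaker condition on the length and a decoder up to the bound.

\end{document}
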